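\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnum}{Theorem}
\newtheorem*{unnumcor}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp Asymptotics for the Sizes of Finite Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ragnarsson and Tenner proved that $(4/3)\log_2 k+2$ points suffice to carry a topology with exactly $k$ open sets. We lower this number to
\[
\log_2 k+\Big(\frac12+o(1)\Big)\frac{(\log_2\log_2 k)^2}{\log_2\log_2\log_2 k},
\]
and we prove that almost every $k$ requires this many points, including the constant $1/2$. The two bounds also agree in the next term of the expansion. We deduce matching estimates for the first size that cannot be obtained on $n$ points and for the number of sizes that can. The same results hold for order ideals in posets and for independent sets in graphs.
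\end{abstract}

\maketitle

\section{Introduction}

Let $T(n,k)$ count the topologies with $k$ open sets on a set of $n$ points. Even deciding when this number is positive is a delicate problem. It is necessary that $2\le k\le 2^n$, but many integers near the top of this range do not occur, as was seen in early work such as that of Stanley \cite{stanley}. We refer to Ragnarsson and Tenner \cite{RT} for the history of the problem, and we use their notation for the two sequences that measure it.

\begin{defn}
For $k\ge2$, write $m(k)$ for the least $n$ with $T(n,k)>0$. For $n\ge1$, write $f(n)$ for the least $k\ge2$ with $T(n,k)=0$.
\end{defn}

All logarithms in this paper are to base $2$. Trivially $m(k)\ge\log k$. Building a topology one binary digit of $k$ at a time gives $m(k)\le2\log k$, an argument that appears in Vollert's thesis (see \cite{RT}). Ragnarsson and Tenner found a way to treat three digits at once, and proved that
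\[
m(k)\le(4/3)\lfloor\log k\rfloor+2
\qquad\text{and}\qquad
f(n)>2^{3(n-2)/4}.
\]
They observed that their method stops at three digits, and left open whether $2^{3n/4}$ is the true rate of growth of $f(n)$. We know of no later improvement for topologies.

More is known about a relaxation of the problem. The size of a topology on $n$ points is the number of independent sets in a comparability graph with at most $n$ vertices, and one may allow arbitrary graphs instead. Let $\Gamma(n)$ be the set of numbers of independent sets (equivalently, of cliques) in graphs with $n$ vertices. Erd\H{o}s and Ern\'e \cite{EE} showed that $|\Gamma(n)|=o(2^n)$, and that $\Gamma(n)$ contains all integers from $n+1$ to $2^{n-6n^{5/6}}$. Kov\'acs and Nagy \cite{KN} proved that $\log|\Gamma(n)|\ge n-2^{(1+o(1))\sqrt{\log n}}$ for infinitely many $n$. The upper bounds for $|\Gamma(n)|$ in these two papers save a fixed power of $n$ over $2^n$. The set $\Gamma(n)$ is also the subject of a recent preprint of Neve, Pokrovskiy and Shapiro \cite{NPS}. We have not compared our estimates with theirs, and make no claim of priority over that work as far as graphs are concerned.

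We prove that the factor $4/3$ can be replaced by $1$, and we determine the correction term. For large real $x$, put
\[
K(x)=\frac{\log x}{\log\log x}
\qquad\text{and}\qquad
\Phi(x)=\frac{(\log x)^2}{2\log K(x)}.
\]
Our error terms have order $K(x)^2$. With $L=\log x$ we have
\[
\Phi(x)+O\big(K(x)^2\big)=\frac{L^2}{2\log L}+\frac{L^2\log\log L}{2(\log L)^2}+O\left(\frac{L^2}{(\log L)^2}\right),
\]
so the following statements identify two terms beyond the leading one.

\begin{unnum}
For all sufficiently large $k$,
\[
m(k)\le\log k+\Phi(\log k)+O\big(K(\log k)^2\big).
\]
For all $k$ outside a set of natural density zero,
\[
m(k)=\log k+\Phi(\log k)+O\big(K(\log k)^2\big).
\]
\end{unnum}

In particular, $m(k)\sim\log k$, while the natural guess $m(k)=\log k+O(\log\log k)$ is false. The proofs also give the growth of $f(n)$.

\begin{unnumcor}
We have $\log f(n)=n-\Phi(n)+O(K(n)^2)$, and hence
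\[
f(n)=2^{\,n-(1/2+o(1))(\log n)^2/\log\log n}.
\]
Both estimates remain true if $f(n)$ is replaced by the number of integers $k$ with $T(n,k)>0$, or by $|\Gamma(n)|$.
\end{unnumcor}

These results are asymptotic, and we do not try to compete with the explicit bound of \cite{RT} for small $k$.

The paper is arranged as follows. Section~\ref{sec:machinery} translates the problem into the language of posets and supplies the tools for building them. The upper bound for $m(k)$ is proved in Section~\ref{sec:bounds} by an explicit construction. In Section~\ref{sec:optimal} a counting argument shows that no construction does substantially better. Section~\ref{sec:comparison} draws the consequences for $f(n)$ and $\Gamma(n)$, and for a question in \cite{RT} about addition chains.

\section{Machinery}\label{sec:machinery}

All posets are finite. An \emph{ideal} is a subset that is closed downward, and a \emph{dual ideal} is a subset that is closed upward. Either may be empty. We write $j(P)$ for the number of ideals of $P$, so that $j(\emptyset)=1$.

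We use the standard dictionary between topologies and posets, as set out in \cite[Section 2]{RT}. The $T_0$ topologies on a finite set are exactly the families of ideals of the partial orders on that set. The number $m(k)$ is the least cardinality of a poset $P$ with $j(P)=k$, and $T(n,k)>0$ if and only if $m(k)\le n$. Finally, an ideal is determined by the antichain of its maximal elements, so $j(P)$ is the number of independent sets in the comparability graph of $P$.

We write $P+Q$ for the disjoint union, $P\oplus Q$ for the ordinal sum in which $P$ lies below $Q$, and $\bullet$ for the poset with one element. Then
\begin{equation}\label{eqn:sums}
j(P+Q)=j(P)j(Q)\qquad\text{and}\qquad j(P\oplus Q)=j(P)+j(Q)-1.
\end{equation}
Our first lemma is the binary method mentioned in the introduction, adjusted to give an exact number of elements.

\begin{lem}\label{lem:binary}
If $N$ and $k$ are positive integers with $2\log k\le N\le k-1$, then some poset with exactly $N$ elements has exactly $k$ ideals.
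\end{lem}

\begin{proof}
If $k\le2N$, take the disjoint union of a point and a chain of $k-N-1$ elements, and put a chain of $2N-k$ elements above it. By \eqref{eqn:sums}, this poset has $2(k-N)+(2N-k)=k$ ideals.

If $k>2N$, then $N\ge4$, and we use induction on $N$. The integer $w=\lfloor k/2\rfloor$ satisfies $w\ge N$ and $2\log w\le N-2$. So there are posets $P$ and $P'$, with $N-1$ and $N-2$ elements respectively, having $w$ ideals each. Use $P+\bullet$ if $k$ is even, and $(P'+\bullet)\oplus\bullet$ if $k$ is odd.
\end{proof}

The posets of double and triple type in \cite{RT} keep in reserve a few dual ideals with prescribed values of $j$. The next posets play this role, upside down, for any number of digits.

\begin{defn}
The \emph{combs} are defined by $Y_0=\emptyset$ and $Y_{t+1}=\bullet\oplus(Y_t+\bullet)$. Thus $Y_t$ has $2t$ elements.
\end{defn}

\begin{lem}\label{lem:comb}
For all integers $R\ge0$ and $1\le v\le2^R$, the comb $Y_{2R}$ has an ideal $I$ with $j(I)=v$.
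\end{lem}

\begin{proof}
Let $J_t$ be the set of values $j(I)$, where $I$ ranges over the ideals of $Y_t$. Always $1\in J_t$. If $I$ is an ideal of $Y_t$, then $\bullet\oplus I$ and $\bullet\oplus(I+\bullet)$ are ideals of $Y_{t+1}$. Hence $w\in J_t$ implies that $w+1$ and $2w+1$ lie in $J_{t+1}$.

We show by induction on $R$ that $J_t$ contains $1,\ldots,2^R$ whenever $t\ge2R$. The case $R=0$ is clear. If $R\ge1$, then $1,2\in J_t$. Any other $v\le2^R$ equals $2w+1$ or $2w+2$ with $1\le w\le2^{R-1}$. By induction $w$ lies in both $J_{t-1}$ and $J_{t-2}$, so $2w+1$ and $2w+2$ both lie in $J_t$.
\end{proof}

The posets we build consist of a very large antichain and a few other elements.

\begin{defn}
A \emph{block} is a poset $Z$ together with a chosen set $B$ of minimal elements, called \emph{leaves}. The elements of $H=Z\setminus B$ are called \emph{hubs}. We write
\[
g(Z)=j(Z)-2^{|B|}
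\]
for the number of ideals that contain at least one hub. A leaf is \emph{attached to} $V$ if $V$ is the set of all hubs above it. A new leaf may be attached to any dual ideal $V$ of $H$.
\end{defn}

\begin{lem}\label{lem:leaf}
Let $Z$ be a block with hub set $H$. For each dual ideal $U$ of $H$, let $h(U)$ be the number of leaves attached to subsets of $U$. Attaching a new leaf to a dual ideal $V$ increases $j(Z)$ by
\[
\sum_{U\supseteq V}2^{h(U)},
\]
where $U$ ranges over dual ideals of $H$. Attaching a new leaf to $H$ itself does not change $g(Z)$.
\end{lem}

\begin{proof}
Consider the ideals $I$ of $Z$ with $H\setminus I=U$. A leaf attached to a subset of $U$ may be included or omitted freely, and every other leaf must be included. Therefore $j(Z)=\sum_U2^{h(U)}$, and $g(Z)$ is the same sum without the term $U=H$. The new leaf doubles exactly the terms with $U\supseteq V$.
\end{proof}

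We will need to add the values $g(Z)$ of several blocks, each shifted by a power of $2$. It is essential that consecutive blocks share leaves. To allow this without violating transitivity, we turn every second block upside down.

\begin{lem}\label{lem:stack}
Let $n=n_0>n_1>\cdots>n_s>0$ be integers, and set $n_{s+1}=n_{s+2}=0$. For $0\le i\le s$, let $Z_i$ be a block with hub set $H_i$ and exactly $n_i-n_{i+2}$ leaves. Then there is a poset $P$ with
\[
|P|=n+\sum_{i=0}^s|H_i|
\qquad\text{and}\qquad
j(P)=2^n+\sum_{i=0}^s2^{n-n_i}g(Z_i).
\]
\end{lem}

\begin{proof}
Take the sets $H_i$ to be disjoint. Let $B=\{b_1,\ldots,b_n\}$, and identify the leaves of $Z_i$ with the elements $b_u$ for which $n_{i+2}<u\le n_i$. Blocks whose indices are distinct and have the same parity are then disjoint.

Form a block $Z^+$ with leaf set $B$ from the blocks $Z_i$ with $i$ even. Keep their relations, and also place each hub of $Z_i$ above every element of $Z_{i+2},Z_{i+4},\ldots$. Given an ideal of $Z^+$ containing a hub, let $i$ be the least even index for which it meets $H_i$. The ideal contains all of $Z_{i+2},Z_{i+4},\ldots$. It meets $Z_i$ in an arbitrary ideal containing a hub, and it contains an arbitrary subset of $\{b_u:u>n_i\}$. Hence
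\[
g(Z^+)=\sum_{i\text{ even}}2^{n-n_i}g(Z_i).
\]
Form $Z^-$ in the same way from the odd indices, again with leaf set $B$, leaving $b_u$ isolated for $u>n_1$. Then $g(Z^-)$ is the corresponding sum over odd $i$.

Now glue $Z^+$ to the order dual of $Z^-$ along $B$, and place every hub of $Z^-$ below every hub of $Z^+$. The last step makes the relation transitive, so we obtain a poset $P$ of the stated cardinality. Its ideals are of three kinds.
\begin{itemize}
\item An ideal containing a hub of $Z^+$ contains all hubs of $Z^-$. There are $g(Z^+)$ of these.
\item An ideal omitting a hub of $Z^-$ omits all hubs of $Z^+$. Taking complements in $Z^-$ shows that there are $g(Z^-)$ of these.
\item Every other ideal consists of the hubs of $Z^-$ and an arbitrary subset of $B$. There are $2^n$ of these.
\end{itemize}
Adding the three counts proves the lemma.
\end{proof}

\begin{example}
Let $s=1$, $n_0=2$ and $n_1=1$. Let $Z_0$ have one hub, lying above $b_2$ only, and let $Z_1$ have one hub, lying above $b_1$. Then $g(Z_0)=2$ and $g(Z_1)=1$. The poset $P$ is the zigzag on four elements, which has $4+2+2\cdot1=8$ ideals.
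\end{example}

\section{Upper bounds}\label{sec:bounds}

The construction has two stages. First we prescribe the last $d$ binary digits of $g(Z)$, using about $\log d$ hubs and slightly more than $d$ leaves. The leading digits of $g(Z)$ are not controlled, but there are comparatively few of them. In the second stage they are corrected by a much smaller block, whose leading digits are corrected by a smaller one still, and so on.

We handle $R$ digits at a time, as Brauer \cite{brauer} did for addition chains. The general idea of steering many digits with a few elements of large degree is present in \cite{KN}, and in the work of Chandran, Gajjala and Meel \cite{CGM} on Boolean formulas with exactly $k$ solutions. The device used below to make the sets $V_a$ incomparable is a variant of Berger's code \cite{berger}.

\begin{prop}\label{prop:block}
Let $A\ge2$ and $R\ge1$ be integers. Put $p=\lceil\log A\rceil$, and let $q$ be the least positive integer with $\binom q2>p$. For every integer $r$ there is a block $Z$, with exactly $R(A-1+q)+A$ leaves and at most $p+q+12R$ hubs, such that
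\[
g(Z)\equiv r\pmod{2^{R(A+2)}}.
\]
\end{prop}

\begin{proof}
Let $X'$ be a set of $p$ elements. Give $p-1$ of them the weights $1,2,\ldots,2^{p-2}$, and give the last one the weight $A-2^{p-1}$, which lies in $[1,2^{p-1}]$. The total weight is $A-1$, and each $a\in\{0,\ldots,A-1\}$ is the weight of some subset $S_a\subseteq X'$. Let $X''$ be a set of $q$ further elements, each of weight $1$, and choose distinct two-element subsets $C_0,\ldots,C_p$ of $X''$. Put $X=X'\cup X''$, write $\omega$ for weight, and define
\[
V_a=S_a\cup C_{|S_a|}\qquad(0\le a<A).
\]
Then $\omega(V_a)=a+2$. If $V_a\subseteq V_{a'}$, then $C_{|S_a|}=C_{|S_{a'}|}$, so $|S_a|=|S_{a'}|$. Together with $S_a\subseteq S_{a'}$, this forces $a=a'$. Thus none of the sets $V_a$ contains another.

Regard $X$ as an antichain, and let $Y=Y_{2R}$. Let $Z_0$ be the block whose poset of hubs is $X+Y$, with $R\omega(x)$ leaves attached to $\{x\}$ for each $x\in X$. By Lemma~\ref{lem:comb}, applied with $2R$ in place of $R$, there is a poset $Q$ with at most $8R$ elements such that
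\begin{equation}\label{eqn:invariant}
j(Z_a)+j(Q)-1\equiv r\pmod{2^{R(a+2)}}
\end{equation}
holds for $a=0$. We construct $Z_1,\ldots,Z_A$ satisfying \eqref{eqn:invariant}. The block $Z_{a+1}$ will be $Z_a$ with one new leaf, attached to a dual ideal that meets $X$ in $V_a$.

Suppose that $Z_a$ has been constructed, where $a<A$. Choose $v\in\{1,\ldots,2^R\}$ with
\[
j(Z_a)+j(Q)-1+2^{R(a+2)}v\equiv r\pmod{2^{R(a+3)}}.
\]
By Lemma~\ref{lem:comb}, there is an ideal $I$ of $Y$ with $j(I)=v$. Attach the new leaf to $V_a\cup(Y\setminus I)$. By Lemma~\ref{lem:leaf}, the difference $j(Z_{a+1})-j(Z_a)$ is the sum of $2^{h(U)}$ over the dual ideals $U$ containing this set, with $h$ computed in $Z_a$. There are two cases.
\begin{itemize}
\item If $U\cap X=V_a$, then none of the leaves added at earlier steps is counted by $h(U)$, because $V_{a'}\not\subseteq V_a$ for $a'<a$. Hence $h(U)=R(a+2)$. These sets $U$ correspond, by $U\mapsto Y\setminus U$, to the ideals of $I$, so there are exactly $v$ of them.
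\item If $U\cap X$ properly contains $V_a$, then $h(U)\ge R\omega(U\cap X)\ge R(a+3)$.
\end{itemize}
The difference is therefore congruent to $2^{R(a+2)}v$ modulo $2^{R(a+3)}$, which proves \eqref{eqn:invariant} for $a+1$.

Finally, let $Z=Z_A\oplus Q$, counting the elements of $Q$ as hubs. This block has $R(A-1+q)+A$ leaves and at most $p+q+4R+8R$ hubs. By \eqref{eqn:sums} and \eqref{eqn:invariant}, we have $j(Z)\equiv r$ modulo $2^{R(A+2)}$. Since $q\ge3$, there are at least $R(A+2)$ leaves, so $g(Z)$ satisfies the same congruence.
\end{proof}

We prove the upper bound in a form that prescribes the number of elements exactly.

\begin{thm}\label{thm:upper}
There is a constant $C$ with the following property. If $k$ is sufficiently large and $N$ is an integer with
\[
\log k+\Phi(\log k)+CK(\log k)^2\le N\le k-1,
\]
then some poset with exactly $N$ elements has exactly $k$ ideals. In particular,
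\[
m(k)\le\log k+\Phi(\log k)+O\big(K(\log k)^2\big).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:binary}, we may assume that $N<2\log k$. Put $L=\log\log k$ and $K=K(\log k)=L/\log L$, and set
\[
\rho=\lfloor K\rfloor,\qquad R=4\rho,\qquad n=\lfloor\log k-3L\rfloor,\qquad w=\lceil L^{3/2}\rceil.
\]
Let $s$ be the least integer with $\rho^sw\ge n$, so that $1\le s\le1+L/\log\rho$. Define $n_0=n$ and $n_i=\rho^{s-i}w$ for $1\le i\le s$, and let $n_{s+1}=n_{s+2}=0$. For $0\le i<s$ we have
\begin{equation}\label{eqn:scales}
n_{i+1}<n_i\le\rho n_{i+1},\qquad n_{i+2}\le n_{i+1}/2,\qquad n_{i+1}\ge L^{3/2}.
\end{equation}

Fix $i<s$, and apply Proposition~\ref{prop:block} with $A=\lceil(n_i-n_{i+1})/R\rceil+1$. Here $2\le A\le n_i$, so $p\le\log n_i+1$ and $q=O(\sqrt L)$. The number of leaves is at most
\[
(n_i-n_{i+1})+\frac{n_i}{R}+\big(R(q+1)+2\big).
\]
By \eqref{eqn:scales}, the second summand is at most $n_{i+1}/4$. So is the third, since it is $O(L^{3/2}/\log L)$. There are thus at most $n_i-n_{i+2}$ leaves, and the last part of Lemma~\ref{lem:leaf} lets us add leaves without changing $g$. Consequently we can find a block $Z_i$ with exactly $n_i-n_{i+2}$ leaves, for which $g(Z_i)$ has any desired residue modulo $2^{n_i-n_{i+1}}$, and whose hub set satisfies
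\begin{equation}\label{eqn:hubs}
|H_i|\le\log n_i+O(K)\le2L.
\end{equation}

We choose the residues in turn. Let $k_0=k-2^n$. Given an integer $k_i$ divisible by $2^{n-n_i}$, where $i<s$, choose $Z_i$ so that
\[
g(Z_i)\equiv k_i/2^{n-n_i}\pmod{2^{n_i-n_{i+1}}}.
\]
Then $k_{i+1}=k_i-2^{n-n_i}g(Z_i)$ is divisible by $2^{n-n_{i+1}}$. By \eqref{eqn:hubs} we have $0\le g(Z_i)\le2^{n_i+2L}$, and so
\[
0\le k-k_s\le2^n(1+s2^{2L})\le2^{n+3L-1}\le k/2.
\]
It follows that $2^n\le k_s\le k<2^{n+3L+1}$. Since $n_s=w$, the number $v=1+k_s/2^{n-w}$ is an integer, and
\begin{equation}\label{eqn:remainder}
2^w<v\le2^{w+3L+2}.
\end{equation}

Next we count the hubs used so far. We have $\log n_0\le L$, and $\log n_i\le L-(i-1)\log\rho$ for $1\le i\le s$. Comparing the sum with an integral, we obtain from \eqref{eqn:hubs} that
\[
\sum_{i<s}|H_i|\le\frac{L^2}{2\log\rho}+2L+O(sK)=\Phi(\log k)+O(K^2).
\]
Let $N'=N-n-\sum_{i<s}|H_i|$. If $C$ is large enough, then $N'\ge K^2$. Also $N'<2\log k=2^{L+1}$. By \eqref{eqn:remainder}, these inequalities give $2\log v\le N'\le v-1$ for large $k$. Lemma~\ref{lem:binary} therefore provides a poset $Q$ with $N'$ elements and $v$ ideals.

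Let $Z_s$ consist of $w$ leaves with the hubs $Q$ placed above all of them, so that $g(Z_s)=v-1$. Lemma~\ref{lem:stack} now produces a poset with $N$ elements, whose number of ideals is
\[
2^n+\sum_{i<s}2^{n-n_i}g(Z_i)+2^{n-w}(v-1)=(k-k_s)+k_s=k.\qedhere
\]
\end{proof}

For any real constant $c$, the function $\Phi(x)+cK(x)^2$ is positive and increasing for large $x$. Indeed, its derivative with respect to $L=\log x$ is asymptotic to $L/\log L$. We use this fact here and in the next section.

\begin{cor}\label{cor:interval}
Let $C$ be as in Theorem~\ref{thm:upper}. For all sufficiently large $n$, every integer $k$ with
\[
n+1\le k\le2^{n-\Phi(n)-CK(n)^2}
\]
is the size of a $T_0$ topology on $n$ points. Moreover, $f(n)>2^{n-\Phi(n)-CK(n)^2}$.
\end{cor}

\begin{proof}
Such an integer $k$ is large and satisfies $\log k\le n$. By monotonicity, Theorem~\ref{thm:upper} applies with $N=n$. For $2\le k\le n$, a chain shows that $m(k)\le k-1<n$.
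\end{proof}

\begin{rem}
The poset in Theorem~\ref{thm:upper} can be found in time polynomial in $N$. Each of the blocks $Z_0,\ldots,Z_{s-1}$ has at most $2\log\log k$ hubs, so the sums from Lemma~\ref{lem:leaf} that must be evaluated have at most $(\log k)^2$ terms.
\end{rem}

\section{Optimality}\label{sec:optimal}

Write $i(G)$ for the number of independent sets in a graph $G$, including the empty set. Our lower bound does not use transitivity, so we prove it for graphs.

As in \cite{KN}, the starting point is that a graph with very many independent sets has a small vertex cover. We then look at all scales separately. Roughly speaking, the first $D$ binary digits of $i(G)/2^n$ do not depend on the edges at cover vertices of degree $D$ or more. If those digits are to be typical, there must be many cover vertices with degree a little below $D$. This has to hold for every $D$, and each such vertex costs a factor of about $2$ in $i(G)$.

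We need one estimate for the number of set systems with given degrees.

\begin{lem}\label{lem:count}
Let $X$ be a finite set and $n$ a positive integer. For each $x\in X$, let $d_x\ge0$ be an integer and let $0<z_x\le1$. The number of functions $\mu$ from the subsets of $X$ to $\{0,\ldots,n\}$ that satisfy $\sum_{S\ni x}\mu(S)=d_x$ for all $x$ is at most $2^E$, where
\[
E=\sum_{x\in X}d_x\log(1/z_x)+2\log(n+1)\prod_{x\in X}(1+z_x).
\]
\end{lem}

\begin{proof}
Put $z^S=\prod_{x\in S}z_x$. Each of these functions contributes a term equal to $\prod_xz_x^{d_x}$ to the expansion of
\[
\prod_{S\subseteq X}\big(1+z^S+\cdots+(z^S)^n\big),
\]
and all terms in the expansion are positive. For $0<\zeta\le1$ we have $1+\zeta+\cdots+\zeta^n\le(n+1)^{2\zeta}$. This is clear when $\zeta\ge1/2$, and it follows from $(1-\zeta)^{-1}\le4^\zeta$ when $\zeta\le1/2$. Since $\sum_Sz^S=\prod_x(1+z_x)$, the lemma follows.
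\end{proof}

\begin{thm}\label{thm:lower}
There is a constant $C'$ such that, for all sufficiently large $n$, at most $2^{n-2^{K(n)}}$ of the integers
\[
k\ge2^{n-\Phi(n)+C'K(n)^2}
\]
are equal to $i(G)$ for some graph $G$ with at most $n$ vertices.
\end{thm}

\begin{proof}
Put $L=\log n$ and $K=K(n)$. We will use repeatedly that $2^K$ grows faster than any power of $L$. Set
\[
y_0=\lceil K\rceil,\qquad y_1=\lfloor L\rfloor,\qquad v=\lceil\log K\rceil+6,\qquad\kappa=v+3,
\]
and for $y\ge0$ define
\[
F(y)=\max\left\{0,\frac{y^2-4y_0^2}{2\kappa}\right\}.
\]
Then $F(y_1)=\Phi(n)+O(K^2)$. It therefore suffices to count the values $i(G)$ for graphs $G$ with at most $n$ vertices and
\begin{equation}\label{eqn:large}
i(G)>2^{n+1-F(y_1)}.
\end{equation}

\emph{A small vertex cover.}
Take a maximal matching in such a graph, with $\nu$ edges. Let $H$ be the set of matched vertices, and let $B$ be the set of remaining vertices, which is independent. We have $i(G)\le2^n(3/4)^\nu$ and $F(y_1)=o(L^2)$, so \eqref{eqn:large} gives $|H|=2\nu\le L^2$.

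For $x\in H$, let $d_x$ be the number of neighbors of $x$ in $B$. For any $D$, the number of independent sets containing some $x\in H$ with $d_x\ge D$ is at most
\begin{equation}\label{eqn:tail}
2^{|H|}2^{|B|-D}\le2^{n-D},
\end{equation}
as one sees by choosing the intersection with $H$ first. Let $t(y)$ be the number of $x\in H$ with $2^{y_0}\le d_x<2^y$. By \eqref{eqn:tail},
\[
i(G)\le2^{n-t(y_1)}+2^{n-2^{y_0}}.
\]
As $2^{y_0}\ge F(y_1)$, comparison with \eqref{eqn:large} shows that $t(y_1)<F(y_1)$.

\emph{A sparse scale.}
Let $y$ be the least nonnegative integer with $t(y)<F(y)$. Then $2y_0<y\le y_1$. Put $D=2^y$ and $\rho=\lceil y/\kappa\rceil$, and note that $2^{2K+1}\le D\le n$ and $\rho\le2K$. The minimality of $y$ gives
\begin{equation}\label{eqn:sparse}
t(y)-t(y-u)\le F(y)-F(y-u)\le u\rho\qquad(u=0,1,\ldots,y).
\end{equation}

Let $X=\{x\in H:d_x<D\}$ and $X_0=\{x\in H:d_x<2^{y_0}\}$. List $X$ in order of nonincreasing $d_x$, and cut $X\setminus X_0$ into consecutive groups $X_1,X_2,\ldots$ of size $\rho$, the last possibly smaller. By \eqref{eqn:sparse} with $u=y$, there are at most $y$ groups. Moreover,
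\begin{equation}\label{eqn:decay}
d_x<2^{1-u}D\qquad\text{for }x\in X_u,\ u\ge1.
\end{equation}
Otherwise more than $(u-1)\rho$ elements of $X\setminus X_0$ would satisfy $d_x\ge2^{y-(u-1)}$, contrary to \eqref{eqn:sparse}.

Let $G'$ be the subgraph induced on $X\cup B$. By \eqref{eqn:tail},
\begin{equation}\label{eqn:approx}
0\le i(G)-i(G')\le2^{n-D}.
\end{equation}

\emph{Counting the graphs $G'$.}
Fix $y$, and identify $X$ with $\{1,\ldots,|X|\}$ by means of the list above. The number of choices for $|X|$, for the graph induced on $X$, and for the numbers $d_x$ with $x\in X$, is at most
\[
(L^2+1)\,2^{L^4}(n+1)^{L^2}\le2^{D/8}.
\]
Fix these choices, which also determine the sets $X_u$. For $S\subseteq X$, let $\mu(S)$ be the number of vertices of $B$ whose neighborhood in $G'$ is $S$. The function $\mu$ now determines $G'$ up to isomorphism. We apply Lemma~\ref{lem:count} with
\[
z_x=\begin{cases}
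L^{-2},&\text{if }x\in X_0;\\
\min\{1,2^{v-u}\},&\text{if }x\in X_u\text{ with }u\ge1.
\end{cases}
\]
Using \eqref{eqn:decay}, together with $2^{y_0}<\sqrt D$ and $2^v\ge64K\ge32\rho$, we find that
\[
\sum_{x\in X}d_x\log(1/z_x)\le2L^2\sqrt D\,\log L+\rho D\sum_{a\ge1}a2^{1-v-a}\le\frac D{16}+\frac D8.
\]
The first $v$ groups contribute at most $\rho v$ to $\sum_x\log(1+z_x)$. For all other elements we use $\log(1+z)\le2z$, and obtain
\[
\sum_{x\in X}\log(1+z_x)\le2+\rho(v+2)\le2+\Big(\frac y\kappa+1\Big)(\kappa-1)=y-\frac y\kappa+\kappa+1.
\]
Here $\kappa\sim\log L$, while $y/\kappa\ge K/\kappa\sim L/(\log L)^2$. Hence
\[
2\log(n+1)\prod_{x\in X}(1+z_x)\le4L\cdot2^{\kappa+1-y/\kappa}D\le\frac D{16}.
\]
By Lemma~\ref{lem:count}, there are at most $2^{D/4}$ choices for $\mu$.

For each $y$, then, there are at most $2^{3D/8}$ possible values of $i(G')$. By \eqref{eqn:approx}, there are at most
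\[
2^{3D/8}(2^{n-D}+1)\le2^{n-D/2}\le2^{n-2^{2K}}
\]
possible values of $i(G)$. There are at most $L$ values of $y$, and $L\,2^{n-2^{2K}}\le2^{n-2^K}$, which completes the proof.
\end{proof}

\begin{cor}\label{cor:almost all}
For all $k$ outside a set of natural density zero,
\[
m(k)=\log k+\Phi(\log k)+O\big(K(\log k)^2\big).
\]
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, put $\Delta(x)=\Phi(x)-C'K(x)^2$. Let $\ell$ be a large integer, and let $n=\lfloor\ell+\Delta(\ell)\rfloor$. Then $n\ge\ell$, so $n-\Delta(n)\le\ell$ by monotonicity. Apply Theorem~\ref{thm:lower} to comparability graphs. The number of $k\in[2^\ell,2^{\ell+1})$ with $m(k)\le n$ is at most
\[
2^{n-2^{K(n)}}\le2^{\ell+\Delta(\ell)-2^{K(\ell)}}=o(2^\ell).
\]
As $\ell$ varies, these integers form a set of density zero. Every other $k$ in the interval satisfies $m(k)>\ell+\Delta(\ell)=\log k+\Delta(\log k)+O(1)$.
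\end{proof}

\section{Comparison with related sequences}\label{sec:comparison}

Let $\tau(n)$ be the number of integers $k$ with $T(n,k)>0$. One might expect $\tau(n)$ to be far larger than the first missing size $f(n)$, and arbitrary graphs to offer far more values than topologies do. Up to our error term, neither is the case.

\begin{cor}\label{cor:three}
Each of $\log f(n)$, $\log\tau(n)$ and $\log|\Gamma(n)|$ is equal to
\[
n-\Phi(n)+O\big(K(n)^2\big).
\]
\end{cor}

\begin{proof}
Every integer in the interval of Corollary~\ref{cor:interval} is the size of a topology on $n$ points and, by passing to the comparability graph, an element of $\Gamma(n)$. That corollary therefore gives all three lower bounds. With $\Delta=\Phi-C'K^2$ as before, Theorem~\ref{thm:lower} shows that $\tau(n)$ and $|\Gamma(n)|$ are both at most
\[
2^{n-\Delta(n)}+2^{n-2^{K(n)}}\le2^{n+1-\Delta(n)}
\]
for large $n$. Finally, $f(n)\le\tau(n)+2$.
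\end{proof}

The comparison with addition chains turns out differently. Let $a(k)$ be the least number of additions needed to reach $k$ from $1$, where each step adds two numbers, possibly equal, that have already been obtained. Ragnarsson and Tenner \cite{RT} noticed that $a(k)=m(k)$ for all $k\le100$ other than $71$, and raised the question of whether $m(k)\le a(k)$ in general. Erd\H{o}s \cite{erdos} proved that, outside a set of density zero,
\[
a(k)=\log k+(1+o(1))\frac{\log k}{\log\log k}.
\]
By Theorem~\ref{thm:upper}, the nonnegative quantity $m(k)-\log k$ is $o(\log k/\log\log k)$. So the early agreement of the two sequences does not persist.

\begin{cor}
As $k\to\infty$ outside a set of density zero,
\[
a(k)-m(k)\sim\frac{\log k}{\log\log k}.
\]
In particular, $m(k)<a(k)$ for almost all $k$.
\end{cor}

Our results do not decide whether $m(k)\le a(k)$ holds for every $k$. They show that any large counterexample must have an exceptionally short addition chain, of length at most $\log k+(1+o(1))\Phi(\log k)$.

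\end{document}
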